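\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{M}_T}
\newcommand{\MTe}{\mathcal{M}_T^e}
\newcommand{\CM}{C_{\mathcal{M}}}
\newcommand{\Emp}{\mathfrak{m}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title{Density of ergodic measures implies existence of generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if ergodic measures are dense among the invariant measures of a continuous map of a Polish space, then every invariant measure has a generic point, and every non-empty closed connected set of invariant measures is the limit set of the empirical measures of some orbit. This removes closeability and linkability from a theorem of Gelfert and Kwietniak and answers one of their two questions. We answer the other one by a counterexample. Our method uses the maximal ergodic inequality in place of orbit tracing. It also shows that the generic points of an invariant measure $\mu$ have topological entropy $h(\mu)$ in every compact system with the approximate product property, and in every asymptotically entropy expansive system whose ergodic measures are entropy dense.
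\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about time averages of a continuous map $T$ of a Polish space $X$. Every ergodic measure has a generic point, by Birkhoff's theorem, but a non-ergodic invariant measure may have none. We relate the existence of generic points to the way in which the set $\MTe(X)$ of ergodic measures lies in the set $\MT(X)$ of all invariant probability measures.

Parthasarathy \cite{P} showed that $\MTe(X)$ is dense for full shifts. For compact systems with periodic specification, Sigmund \cite{Sig} proved both that $\MTe(X)$ is dense and that every invariant measure has a generic point. Gelfert and Kwietniak \cite[Theorem 1.1]{GK} extended his results to Polish spaces. They assume that there is a \emph{linkable} set $K$ of periodic points whose orbits approximate all ergodic measures, as happens when $T$ is \emph{closeable} with respect to $K$. Generic points are also known to exist under asymptotic average shadowing \cite{DTY,KLO}. For compact surjective systems, that property was later shown to imply density of ergodic measures too \cite{BJK}.

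In all these works generic points are produced by tracing a sequence of orbit segments. Gelfert and Kwietniak asked \cite[Section 10]{GK} whether generic points exist whenever $\MT(X)$ is the Poulsen simplex, that is, a non-trivial compact metrizable simplex with dense extreme points. We show that they do, and that compactness is not needed. Below, $\Emp(x,n)$ is the $n$-th empirical measure of $x$, $V_T(x)$ is the set of accumulation points of these measures, and $\CM(T)$ is the measure center. Section~\ref{sec:prelim} has the definitions.

\begin{theorem}\label{thm:main}
Let $T$ be a continuous map of a Polish space $X$ such that $\MT(X)\ne\emptyset$ and $\MTe(X)$ is dense in $\MT(X)$. Then:
\begin{enumerate}
\item\label{i:gen} Every invariant measure has a generic point. More generally, for every non-empty closed connected $V\subset\MT(X)$, the points $x\in\CM(T)$ with $V_T(x)=V$ and $d(\Emp(x,n),V)\to0$ are dense in $\CM(T)$.
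\item\label{i:closed} If $\MT(X)$ is not compact, then for every closed $V\subset\MT(X)$, even a disconnected or empty one, the points $x\in\CM(T)$ with $V_T(x)=V$ are dense in $\CM(T)$.
\item\label{i:osc} Points of maximal oscillation are residual in $\CM(T)$.
\item\label{i:supp} Ergodic measures with support $\CM(T)$ are residual in $\MT(X)$, and $T|_{\CM(T)}$ is transitive.
\item\label{i:qr} Unless $\MT(X)$ is a singleton, quasiregular points are of first category in $\CM(T)$ and non-atomic measures are residual in $\MT(X)$.
\item\label{i:l2} Unless $\MT(X)$ is a singleton, $\MTe(X)$ is homeomorphic to the Hilbert space $\ell^2$. In particular, $\MTe(X)$ is arcwise connected.
\item\label{i:per} Suppose that the measures on the orbits of some set $K$ of periodic points are dense in $\MT(X)$. Then these orbits are dense in $\CM(T)$ and, unless $\MT(X)$ is a singleton, the strongly mixing measures are of first category.
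\end{enumerate}
\end{theorem}

Density of ergodic measures is one of the conclusions of \cite[Theorem 1.1]{GK}. Thus the hypotheses of that theorem can be replaced by a condition which is necessary for it, namely density of the measures on orbits of $K$. Periodic points matter only for item \eqref{i:per}, whose assertion about mixing can fail without them (Proposition~\ref{prop:mix}). Items \eqref{i:gen} and \eqref{i:closed} list all possible sets $V_T(x)$ when $X$ is compact and when $\MT(X)$ is not compact, respectively. Item \eqref{i:l2} was known for compact $X$ \cite{LOS} and for transitive countable Markov shifts \cite{IV}. The category arguments for items \eqref{i:osc}--\eqref{i:qr} and \eqref{i:per} follow \cite{Sig,GK}.

The idea of the proof is the following. Let $\eta$ and $\nu$ be ergodic, let $t>0$ be small, and let $\eta'$ be an ergodic measure very close to $t\eta+(1-t)\nu$. A set of points of positive $\eta'$-measure behaves like $\eta$ at first and like $\eta'$, hence almost like $\nu$, in the long run. We know nothing about the length of the transition. However, the maximal ergodic inequality shows that for most points the empirical measures stay near the segment $[\eta,\nu]$ throughout it. This step can be iterated.

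The same method measures the size of the \emph{saturated sets} $G_V=\{x: V_T(x)=V\}$ and $G_\mu=G_{\{\mu\}}$. To each finite continuous partition of unity $\varphi$ we attach the entropy $h_\varphi(\mu)$ which is visible through $\varphi$ (Section~\ref{sec:scale}). It satisfies $\sup_\varphi h_\varphi(\mu)=h(\mu)$.

\begin{theorem}\label{thm:entropy}
Let $X$ be compact. Assume that
\begin{itemize}
\item[(a)] $T$ is asymptotically entropy expansive and its ergodic measures are entropy dense, or
\item[(b)] $T$ has the approximate product property.
\end{itemize}
Then for every non-empty compact connected $V\subset\MT(X)$ and every open $U$ meeting $\CM(T)$,
\begin{equation}\label{eq:formula}
\htop(G_V\cap U)=\sup_\varphi\,\inf_{\mu\in V}h_\varphi(\mu).
\end{equation}
In particular, $\htop(G_\mu)=h(\mu)$ for every $\mu\in\MT(X)$. If $T$ is asymptotically entropy expansive, then the right-hand side of \eqref{eq:formula} equals $\inf_{\mu\in V}h(\mu)$.
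\end{theorem}

For ergodic $\mu$ the equality $\htop(G_\mu)=h(\mu)$ is Bowen's \cite{Bow}. For all invariant $\mu$ it was proved under specification in \cite{FLP}, and under the $g$-almost product property by Pfister and Sullivan \cite{PS2}. They also obtained $\htop(G_V)=\inf_Vh$ under an additional uniform separation hypothesis. See \cite{HTW} for the localization to open sets, \cite{DT} for convex hulls of finite sets without uniform separation, and \cite{HTWZ} for generic Lorenz attractors, treated by means of nested horseshoes. The approximate product property is weaker than the $g$-almost product property and was known to give entropy density \cite{PS1}. Case (a) involves no tracing property at all, and case (b) involves no expansiveness or separation. Neither assumption in (a) can be dropped, and $\inf_Vh$ is in general the wrong value, even under specification (Propositions~\ref{prop:gap} and~\ref{prop:inf}).

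The other question in \cite[Section 10]{GK} is whether closeability and linkability force positive entropy when the measure center is not a single periodic orbit. They do not (Proposition~\ref{prop:zero}).

After the preliminaries, Section~\ref{sec:generic} gives the main construction and Section~\ref{sec:main} derives Theorem~\ref{thm:main}. Sections~\ref{sec:scale} and~\ref{sec:entropy} prove Theorem~\ref{thm:entropy}. The last three sections contain applications, counterexamples and questions.

\section{Preliminaries}\label{sec:prelim}

We use standard facts of ergodic theory from \cite{Wal,Dow}.

\subsubsection*{Standing assumptions}
The metric $\rho$ on $X$ is complete, separable and bounded by $1$. The map $T$ need not be onto. We write $B(x,n,r)=\{y:\rho(T^ix,T^iy)<r\text{ for }0\le i<n\}$ for a Bowen ball and $\sigma$ for any shift map.

\subsubsection*{Invariant measures}
The weak$\ast$ topology on the set $\M(X)$ of Borel probability measures is given by the complete separable metric
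\[
d(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big| : f\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\}.
\]
This metric comes from a norm, so the distance to a convex set is a convex function. We write $[\mu,\nu]$ for the segment joining $\mu$ and $\nu$. The set $\MT(X)$ is closed and convex. For open $U$ the map $\mu\mapsto\mu(U)$ is lower semicontinuous. By Prokhorov's theorem, a subset of $\M(X)$ is relatively compact exactly when it is tight. The \emph{maximal inequality} says that for $\eta\in\MT(X)$, $f\ge0$ and $c>0$,
\[
\eta\Big\{x:\sup_{n\ge1}\frac1n\sum_{i<n}f(T^ix)>c\Big\}\le\frac1c\int f\,d\eta .
\]

\subsubsection*{Empirical measures and generic points}
Put $\Emp(x,n)=\frac1n\sum_{i<n}\delta_{T^ix}$. The set $V_T(x)$ of accumulation points of this sequence is a closed subset of $\MT(X)$. It is non-empty and connected if $X$ is compact. The point $x$ is \emph{generic} for $\mu$ if $\Emp(x,n)\to\mu$, and \emph{quasiregular} if it is generic for some measure. It has \emph{maximal oscillation} if $V_T(x)=\MT(X)$. For $\mu\in\MT(X)$, almost every $x$ is generic for an ergodic measure $e_x$, and $\mu=\int e_x\,d\mu(x)$.

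\subsubsection*{Measure center}
The set $\CM(T)$ is the closure of the union of the supports of all invariant measures. It is forward invariant. An open set meets it exactly when it has positive measure for some ergodic measure.

\subsubsection*{Entropy}
Here $X$ is compact. We write $h(\mu)$ for the entropy of $\mu$ and $h(\mu,P)$ for its entropy with respect to a finite partition $P$. For $Z\subset X$ let $h(Z,r)$ be the infimum of those $s>0$ such that, for all $N$ and $\eps>0$, the set $Z$ has a countable cover by balls $B(x_j,n_j,r)$ with $n_j\ge N$ and $\sum_je^{-sn_j}<\eps$. Bowen's entropy of $Z$ is $\htop(Z)=\sup_{r>0}h(Z,r)$.

Ergodic measures are \emph{entropy dense} if every $\mu\in\MT(X)$ is a limit of ergodic measures $\eta_j$ with $\liminf h(\eta_j)\ge h(\mu)$. Asymptotically entropy expansive systems include shift spaces over finite alphabets, expansive systems and $C^\infty$ maps \cite{Buz}. We use only the following property of such systems \cite{Mis}: for every $\delta>0$ there is $r>0$ such that
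\begin{equation}\label{eq:ahe}
h(\mu)\le h(\mu,P)+\delta
\end{equation}
for all $\mu\in\MT(X)$ and all finite Borel partitions $P$ of diameter less than $r$.

The \emph{approximate product property} \cite{PS1} means that for every $\delta>0$, every sufficiently large $n$ and all $x_1,x_2,\ldots\in X$, there are $z\in X$ and integers $0=t_1<t_2<\cdots$ such that for all $i$,
\begin{equation}\label{eq:app}
n\le t_{i+1}-t_i\le(1+\delta)n,\qquad
\#\{0\le j<n:\rho(T^{t_i+j}z,T^jx_i)>\delta\}\le\delta n .
\end{equation}

\medskip
We shall need a way to measure how far a measure is from being ergodic.

\begin{lemma}\label{lem:Phi}
The function $\Phi(\mu)=\int d(e_x,\mu)\,d\mu(x)$ is upper semicontinuous on $\MT(X)$ and vanishes exactly on $\MTe(X)$. Hence $\MTe(X)$ is a $G_\delta$ set.
\end{lemma}
\begin{proof}
The functions $\Phi_n(\mu)=\int d(\Emp(x,n),\mu)\,d\mu(x)$ are continuous and converge pointwise to $\Phi$. By convexity and invariance the sequence $n\Phi_n$ is subadditive, so $\Phi=\inf_n\Phi_n$. Finally, $\mu$ is ergodic exactly when $e_x=\mu$ almost everywhere.
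\end{proof}

\section{Generic points}\label{sec:generic}

The first lemma controls the empirical measures at all large times at once, uniformly over a neighborhood of a given measure.

\begin{lemma}\label{lem:max}
Let $F\colon\M(X)\to[0,1]$ be continuous and convex. Let $\lambda$ be a finite convex combination of ergodic measures at which $F$ vanishes. For every $\delta\in(0,1)$ there are $L\in\N$ and a neighborhood $W$ of $\lambda$ in $\MT(X)$ such that
\[
\eta\{x: F(\Emp(x,n))\ge\delta\text{ for some }n\ge L\}<\delta\qquad\text{for all }\eta\in W.
\]
\end{lemma}
\begin{proof}
The continuous functions $f_m(x)=F(\Emp(x,m))$ tend to $0$ $\lambda$-almost everywhere. Fix $m$ with $\int f_m\,d\lambda<\delta^2/2$, and let $W=\{\eta:\int f_m\,d\eta<\delta^2/2\}$. For $n\ge m$ there is a probability measure $\theta$ with
\[
\Emp(x,n)=\frac1n\sum_{i=0}^{n-m}\Emp(T^ix,m)+\frac{m-1}n\,\theta,
\]
because each time $j<n$ lies in at most $m$ of the windows $[i,i+m)$. By convexity,
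\[
F(\Emp(x,n))\le\frac1n\sum_{i<n}f_m(T^ix)+\frac{m-1}n .
\]
Take $L\ge2m/\delta$. If the left-hand side is at least $\delta$ for some $n\ge L$, then the average on the right exceeds $\delta/2$. Now apply the maximal inequality.
\end{proof}

For Theorem~\ref{thm:entropy} we will have to construct points which also avoid a given family of Bowen balls. The next definition allows for this. For Theorem~\ref{thm:main} one may take $O_n=X$ throughout.

\begin{definition}
Let $E\subset\MTe(X)$, let $O=(O_n)_{n\ge1}$ be a sequence of open subsets of $X$, and put $O_{\ge L}=\bigcap_{n\ge L}O_n$. The pair $(E,O)$ is \emph{admissible} if for all $\eta,\nu\in E$, $\lambda\in[\eta,\nu]$ and $\delta>0$ there is $L$ such that $\lambda$ lies in the closure of $\{\xi\in E:\xi(O_{\ge L})>1-\delta\}$.
\end{definition}

If $O_n=X$ for all $n$, admissibility just says that $\overline E$ is convex.

\begin{theorem}\label{thm:chain}
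Let $(E,O)$ be admissible, let $\alpha_1,\alpha_2,\ldots\in\overline E$, and let $U$ be an open set with $\eta(U)>0$ for some $\eta\in E$. Then there are $N_1<N_2<\cdots$ and $x\in U\cap O_{\ge N_1}$ such that for every $k$,
\[
d(\Emp(x,N_k),\alpha_k)<\frac1k,\qquad
d(\Emp(x,n),[\alpha_k,\alpha_{k+1}])<\frac1k\quad\text{for }N_k\le n<N_{k+1}.
\]
\end{theorem}
\begin{proof}
For $k\ge1$ let $D_k$ and $C_k$ be the open $1/k$-neighborhoods in $\M(X)$ of $\alpha_k$ and of $[\alpha_k,\alpha_{k+1}]$, respectively. Let $C_0=\M(X)$. These sets are convex, and $D_k\subset C_{k-1}\cap C_k$. For $N<N'\le\infty$ put
\[
R_k(N,N')=\{x: x\in O_n\text{ and }\Emp(x,n)\in C_k\text{ for }N\le n<N'\}.
\]
This set is open when $N'$ is finite. We construct open sets $U_k$, increasing integers $N_k$ and measures $\eta_k\in E\cap C_k$ such that
\begin{gather}
\eta_k(A_k)>0,\quad\text{where }A_k=U_k\cap R_k(N_k,\infty),\label{eq:pos}\\
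\overline{U_{k+1}}\subset U_k\cap R_k(N_k,N_{k+1})\cap\{x:\Emp(x,N_{k+1})\in D_{k+1}\},\label{eq:nest}
\end{gather}
and $\diam U_{k+1}\le1/(k+1)$. By completeness the sets $U_k$ then have a common point, and by \eqref{eq:nest} it has the required properties.

Put $U_0=U$ and $a=\eta(U)$. Admissibility with $\lambda=\eta$ gives $N_0$ and $\eta_0\in E$ with $\eta_0(U)>a/2$ and $\eta_0(O_{\ge N_0})>1-a/2$. Thus \eqref{eq:pos} holds for $k=0$.

Suppose that $U_k$, $N_k$ and $\eta_k$ are given. Choose $\nu\in E\cap D_{k+1}$, and then $t>0$ so small that
\[
\lambda=t\eta_k+(1-t)\nu\in D_{k+1}.
\]
Now let $a=\lambda(A_k)$, which is positive. The compact segment $[\eta_k,\nu]$ lies in $C_k$, so we may choose $0<\delta<a/3$ such that its $\delta$-neighborhood also lies in $C_k$. Lemma~\ref{lem:max}, applied to $F=d(\cdot,[\eta_k,\nu])$, gives $L>N_k$ and a neighborhood $W$ of $\lambda$ such that the set
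\[
Z=\{x:\Emp(x,n)\notin C_k\text{ for some }n\ge L\}
\]
has measure less than $\delta$ for every member of $W$. We take $L$ large enough to serve also in the definition of admissibility for $\lambda$ and $\delta$.

The open set $U'=U_k\cap R_k(N_k,L)$ contains $A_k$, so $\lambda(U')\ge a$. By admissibility and lower semicontinuity there is $\eta_{k+1}\in E\cap W\cap D_{k+1}$ with $\eta_{k+1}(U')>a-\delta$ and $\eta_{k+1}(O_{\ge L})>1-\delta$. Since $(U'\cap O_{\ge L})\setminus Z\subset A_k$, we get
\[
\eta_{k+1}(A_k)>a-3\delta>0 .
\]
The measure $\eta_{k+1}$ is ergodic and lies in the open set $D_{k+1}$. Hence there is $N_{k+1}>N_k$ such that
\[
A'=\{x\in A_k:\Emp(x,n)\in D_{k+1}\text{ for all }n\ge N_{k+1}\}
\]
has positive $\eta_{k+1}$-measure. The right-hand side of \eqref{eq:nest} is an open set containing $A'$. It is a countable union of open balls of diameter at most $1/(k+1)$ whose closures it contains. Let $U_{k+1}$ be one of these balls with $\eta_{k+1}(U_{k+1}\cap A')>0$. As $D_{k+1}\subset C_{k+1}$, we have $U_{k+1}\cap A'\subset A_{k+1}$. So \eqref{eq:pos} holds for $k+1$.
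\end{proof}

\begin{corollary}\label{cor:V}
Let $E$, $O$ and $U$ be as in Theorem~\ref{thm:chain}, and let $V\subset\overline E$ be closed. Suppose that $V$ is non-empty and connected, or that $\overline E$ is not compact. Then there are $N$ and $x\in U\cap O_{\ge N}$ with $V_T(x)=V$. In the first case one can also have $d(\Emp(x,n),V)\to0$.
\end{corollary}
\begin{proof}
If $V\neq\emptyset$, let $(\beta_j)$ be a sequence in $V$ whose set of accumulation points is $V$. In the first case join $\beta_j$ to $\beta_{j+1}$ by a finite chain in $V$ with steps smaller than $1/j$. This gives a sequence $(\alpha_k)$ in $V$ which accumulates at every point of $V$ and satisfies $d(\alpha_k,\alpha_{k+1})\to0$. Apply Theorem~\ref{thm:chain} to it.

In the second case take $\nu_j\in\overline E$ with no convergent subsequence. Apply Theorem~\ref{thm:chain} to $\beta_1,\nu_1,\beta_2,\nu_2,\ldots$, or to $\nu_1,\nu_2,\ldots$ if $V=\emptyset$. Then $V\subset V_T(x)$. Every $\mu\in V_T(x)$ is a limit of measures $t_i\nu_{j_i}+(1-t_i)\theta_i$ with $j_i\to\infty$. Here $\theta_i\in V$ if $V\ne\emptyset$, while $t_i\ge1/2$ and $\theta_i\in\M(X)$ if $V=\emptyset$. A convergent sequence is tight and no subsequence of $(\nu_j)$ is tight, so $t_i\to0$. Therefore $V\neq\emptyset$ and $\mu\in V$.
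\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $\MTe(X)$ is non-empty and dense in $\MT(X)$. We begin with the topology of $\MTe(X)$.

\begin{lemma}\label{lem:approx}
Let $Z$ be metrizable, and let $g\colon Z\to\MT(X)$ and $\eps\colon Z\to(0,1]$ be continuous. Then there is a continuous $g'\colon Z\to\MTe(X)$ with $d(g,g')\le\eps$ pointwise.
\end{lemma}
\begin{proof}
Put $g_0=g$ and $\eps_0=\eps$. Suppose that continuous $g_k$ and $0<\eps_k\le2^{-k}$ are given. The sets $\{z:d(g_k(z),\eta)<\eps_k(z)/2\}$, $\eta\in\MTe(X)$, form an open cover of $Z$. Take a subordinate locally finite partition of unity $(\psi_\eta)$ and put $g_{k+1}=\sum_\eta\psi_\eta\,\eta$. Then $d(g_k,g_{k+1})<\eps_k/2$. All ergodic components of $g_{k+1}(z)$ are at distance less than $\eps_k(z)$ from it, so $\Phi\circ g_{k+1}<2^{-k}$. By Lemma~\ref{lem:Phi}, the continuous function
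\[
\eps_{k+1}(z)=\tfrac12\min\big\{\eps_k(z),\,d\big(g_{k+1}(z),\{\Phi\ge2^{-k}\}\big)\big\}
\]
is positive. The maps $g_k$ converge uniformly to some $g'$, and $d(g',g_k)\le\eps_k$ for all $k$. Hence $\Phi\circ g'<2^{-k}$ for all $k$.
\end{proof}

Let $Q$ be the Hilbert cube. We use Toru\'nczyk's theorem \cite{Tor} in the following form. A Polish absolute retract $Y$ is homeomorphic to $\ell^2$ if, for all continuous $f_n\colon Q\to Y$ ($n\in\N$) and $\eps\colon Y\to(0,1)$, there are continuous $g_n\colon Q\to Y$ with $d(f_n,g_n)\le\eps\circ f_n$ whose images form a discrete family in $Y$.

\begin{proposition}\label{prop:l2}
If $\MT(X)$ is not a singleton, then $\MTe(X)$ is homeomorphic to $\ell^2$.
\end{proposition}
\begin{proof}
The space $Y=\MTe(X)$ is Polish by Lemma~\ref{lem:Phi}. Let $A$ be a non-empty closed subset of a metric space $Z$. By Dugundji's theorem, a continuous map $A\to Y$ extends to a continuous map from $Z$ to the convex set $\MT(X)$. Correct the extension on $Z\setminus A$ by Lemma~\ref{lem:approx}, with $\eps(z)=\min\{1,\operatorname{dist}(z,A)\}$. The result is a continuous extension with values in $Y$. So $Y$ is an absolute retract.

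Let $f_n$ and $\eps$ be as in Toru\'nczyk's theorem, and fix a non-ergodic $\lambda\in\MT(X)$. Put $t_n=\frac12\eps\circ f_n$ and $f_n'=(1-t_n)f_n+t_n\lambda$. The compact set $f_n'(Q)$ is disjoint from $Y$. By Lemma~\ref{lem:approx} we can choose inductively $g_n\colon Q\to Y$ with $d(g_n,f_n')\le\min\{t_n,1/n\}$, and so close to $f'_n$ that $g_n(Q)$ misses the compact set $\bigcup_{i<n}g_i(Q)$. Then $d(f_n,g_n)\le\eps\circ f_n$.

It remains to see that the disjoint compact sets $g_n(Q)$ form a locally finite family in $Y$. Suppose that $g_{n_j}(q_j)\to\eta\in Y$ with $n_j\to\infty$. We may assume that $t_{n_j}(q_j)\to t$. If $t>0$, then $\eta\ge t\lambda$, so $\lambda=\eta$ by ergodicity of $\eta$. If $t=0$, then $f_{n_j}(q_j)\to\eta$, so $t=\eps(\eta)/2>0$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $X$ by $\CM(T)$. Then every non-empty open set has positive measure for some ergodic measure. Items \eqref{i:gen} and \eqref{i:closed} are Corollary~\ref{cor:V} with $E=\MTe(X)$ and $O_n=X$. Item \eqref{i:l2} is Proposition~\ref{prop:l2}.

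If $W\subset\M(X)$ is open and meets $\MT(X)$, then $\{x:\Emp(x,n)\in W\text{ for some }n\ge N\}$ is open, and it is dense by \eqref{i:gen}. Intersecting over all $N$ and over all such $W$ from a countable base gives \eqref{i:osc}. The first half of \eqref{i:qr} follows.

For non-empty open $U\subset X$, the set $\{\mu\in\MT(X):\mu(U)>0\}$ is open. It is dense, because one can add to any measure a small multiple of one charging $U$. Together with Lemma~\ref{lem:Phi}, this shows that ergodic measures of full support are residual. The existence of such a measure implies transitivity, so \eqref{i:supp} holds. We also obtain the first half of \eqref{i:per}.

Assume now that $\MT(X)$ is not a singleton, so that non-ergodic measures are dense. The set $\Pi_k=\{\Emp(x,k):T^kx=x\}$ is closed: if measures $\Emp(x_j,k)\in\Pi_k$ converge, then by tightness $(x_j)$ has a convergent subsequence. It consists of ergodic measures, so it is nowhere dense. An ergodic measure with an atom lies in some $\Pi_k$. This completes \eqref{i:qr}.

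Finally, the set of $\mu\in\MT(X)$ with $\int\rho(x,T^nx)\,d\mu<1/k$ for some $n\ge k$ is open and contains all periodic measures. Under the hypothesis of \eqref{i:per}, a residual set of measures therefore satisfies $\int\rho(x,T^{n_k}x)\,d\mu\to0$ along some $n_k\to\infty$. If such a $\mu$ is mixing, then
\[
\int f^2\,d\mu=\lim_k\int f\cdot f\circ T^{n_k}\,d\mu=\Big(\int f\,d\mu\Big)^2
\]
for all bounded Lipschitz $f$. So $\mu$ is a point mass, and \eqref{i:per} follows from \eqref{i:qr}.
\end{proof}

\section{Entropy at a fixed scale}\label{sec:scale}

In this section and the next, $X$ is compact. We approximate the entropy function by affine upper semicontinuous functions, in the spirit of the entropy structures of \cite{Dow}.

Let $\varphi=(\varphi_a)_{a\in A}$ be a finite continuous partition of unity, and let $\Omega=A^{\N_0}$. The \emph{name} of $x$ is the random sequence $y\in\Omega$ with independent coordinates in which $y_i=a$ with probability $\varphi_a(T^ix)$. If $x$ has law $\nu$, we write $\hat\nu$ for the law of $(x,y)$ and $\nu^\varphi$ for the law of $y$. The map $\nu\mapsto\hat\nu$ is affine and continuous, and it intertwines $T$ with $S=T\times\sigma$. If $\nu$ is ergodic, so is $\hat\nu$, being a factor of the product of $\nu$ with a Bernoulli shift.

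Put $H_\varphi=-\sum_a\varphi_a\log\varphi_a$ and $y^n=(y_0,\ldots,y_{n-1})$. The mutual information between $x$ and $y^n$ is
\[
I_n(\nu)=H(y^n)-\sum_{i<n}\int H_\varphi\circ T^i\,d\nu ,
\]
a continuous function of $\nu\in\M(X)$. For $\mu\in\MT(X)$ define
\[
h_\varphi(\mu)=h(\mu^\varphi)-\int H_\varphi\,d\mu=\lim_n\frac{I_n(\mu)}n=\inf_n\frac{I_n(\mu)}n .
\]
We write $\varphi\otimes\psi$ for the partition of unity $(\varphi_a\psi_b)_{a,b}$.

\begin{lemma}\label{lem:hphi}
\begin{enumerate}
\item\label{h:1} The function $h_\varphi$ is affine and upper semicontinuous, $0\le h_\varphi\le\log\#A$, and $h_\varphi(\mu)=\int h_\varphi(e_x)\,d\mu(x)$.
\item\label{h:2} We have $\max\{h_\varphi,h_\psi\}\le h_{\varphi\otimes\psi}\le h$, and $h_{\varphi\otimes\psi}-h_\varphi$ is upper semicontinuous.
\item\label{h:3} Let $P$ be a finite Borel partition with $\mu(\partial P)=0$, and let $\delta>0$. There is $\psi$ such that $h_\psi(\eta)\ge h(\eta,P)-\delta$ for all invariant $\eta$ near $\mu$. Consequently $\sup_\varphi h_\varphi=h$.
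\item\label{h:4} If $n_k\to\infty$ and $\int\Emp(x,n_k)\,d\nu_k(x)\to\eta$, then $\eta$ is invariant and $h_\varphi(\eta)\ge\limsup_k I_{n_k}(\nu_k)/n_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item \eqref{h:1} follows from the corresponding properties of entropy on $\Omega$.

A $\varphi\otimes\psi$-name is a pair $(y,y')$ consisting of a $\varphi$-name and a $\psi$-name. This gives the first inequality in \eqref{h:2}. It also gives
\[
(h_{\varphi\otimes\psi}-h_\varphi)(\mu)=\inf_n\frac1nH(y'^{\,n}\mid y^n)-\int H_\psi\,d\mu,
\]
an infimum of continuous functions. Let $P(x)$ denote the atom of $P$ containing $x$, and let $P^n=\bigvee_{i<n}T^{-i}P$. If $P$ has small diameter, then $H(y_0\mid P(x))\le\int H_\varphi\,d\mu+\delta$ by uniform continuity. Hence $I_n(\mu)\le H(P^n)+n\delta$. So $h_\varphi\le h$ for every $\varphi$.

For \eqref{h:3}, index $\psi$ by the atoms of $P$, and make $\psi_a$ equal to $1$ on a compact subset of the atom $a$ of almost the same $\mu$-measure. Then $\int\psi_{P(x)}(x)\,d\mu$ is close to $1$. The integrand is continuous $\mu$-almost everywhere, so the same holds for $\eta$ near $\mu$. By Fano's inequality we can thus arrange that $H(P(x)\mid y_0)\le\delta$ for such $\eta$. Then $I_n(\eta)\ge H(P^n)-H(P^n\mid y^n)\ge H(P^n)-n\delta$. For the last claim, use partitions with $\mu$-null boundary and diameter tending to $0$.

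In \eqref{h:4}, the averages $n_k^{-1}\sum_{i<n_k}\sigma^i_*\nu_k^\varphi$ converge to $\eta^\varphi$. Misiurewicz's argument for the variational principle (see the proof of \cite[Theorem 8.6]{Wal}), applied to the clopen generator of $\Omega$, gives $h(\eta^\varphi)\ge\limsup_k H(y^{n_k})/n_k$. The second term of $I_{n_k}(\nu_k)/n_k$ converges to $\int H_\varphi\,d\eta$.
\end{proof}

\begin{definition}
Ergodic measures are \emph{entropy dense at every scale} if for every $\varphi$ and every $\lambda\in\MT(X)$ there are ergodic $\eta_j\to\lambda$ with $h_\varphi(\eta_j)\to h_\varphi(\lambda)$.
\end{definition}

This is the only property that we need in order to prove \eqref{eq:formula}. By upper semicontinuity it suffices to check that $\liminf h_\varphi(\eta_j)\ge h_\varphi(\lambda)$.

\begin{proposition}\label{prop:ahe}
Let $T$ be asymptotically entropy expansive. Then for every $\delta>0$ there is $\varphi$ with $h-h_\varphi<\delta$ on $\MT(X)$. If ergodic measures are entropy dense, then they are entropy dense at every scale.
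\end{proposition}
\begin{proof}
Fix $\varphi$, $\mu$ and $\delta$. By \eqref{eq:ahe} and Lemma~\ref{lem:hphi}, $h$ is finite and there is $\psi$ such that $h\le h_\psi+2\delta\le h_{\varphi\otimes\psi}+2\delta$ near $\mu$. Hence
\[
\limsup_{\eta\to\mu}(h-h_\varphi)(\eta)\le(h_{\varphi\otimes\psi}-h_\varphi)(\mu)+2\delta\le(h-h_\varphi)(\mu)+2\delta .
\]
So $h-h_\varphi$ is upper semicontinuous, which gives the second claim. These functions form a downward directed family with infimum $0$, so Dini's theorem gives the first.
\end{proof}

\begin{proposition}\label{prop:app}
If $T$ has the approximate product property, then ergodic measures are entropy dense at every scale.
\end{proposition}
\begin{proof}
As in \cite{PS1}, we trace concatenations of orbit segments. Fix $\varphi$, $\lambda$ and a small $\delta>0$. We write $o(1)$ for quantities which depend only on $\varphi$ and $\delta$ and tend to $0$ with $\delta$. Fix $n$ for which \eqref{eq:app} is available. By continuity there is a finitely supported $\pi\in\M(X)$ with
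\[
I_n(\pi)\ge n(h_\varphi(\lambda)-\delta),\qquad d\Big(\int\Emp(x,n)\,d\pi(x),\lambda\Big)<\delta .
\]
Let $x_1,x_2,\ldots$ be independent with law $\pi$. For each $k$ and each of the finitely many values of $(x_1,\ldots,x_k)$, choose $z$ and $t_1,\ldots,t_{k+1}$ satisfying \eqref{eq:app} for $i\le k$. Let $\nu_k$ be the law of $z$, and put $n_k=k\lfloor(1+\delta)n\rfloor\ge t_{k+1}$. Let $\eta$ be an accumulation point of the measures $\int\Emp(z,n_k)\,d\nu_k$.

We first estimate $h_\varphi(\eta)$. Let $y$ be the name of $z$ of length $n_k$. Let $y'$ consist of conditionally independent names of $x_1,\ldots,x_k$, each of length $n$. By \eqref{eq:app} and uniform continuity, we can couple them so that the expected number of pairs $(i,j)$ with $y_{t_i+j}\ne y'_{i,j}$ is $o(1)kn$. The vector $(t_i)$ takes at most $(1+\delta n)^k\le e^{\delta kn}$ values. Fano's inequality therefore gives $H(y')\le H(y)+o(1)kn$. Uniform continuity of $H_\varphi$ gives $H(y\mid z)\le H(y'\mid x_1,\ldots,x_k)+o(1)kn$. Thus $I_{n_k}(\nu_k)\ge kI_n(\pi)-o(1)kn$. By Lemma~\ref{lem:hphi}\eqref{h:4},
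\begin{equation}\label{eq:appent}
h_\varphi(\eta)\ge h_\varphi(\lambda)-o(1).
\end{equation}

Next we locate the ergodic components of $\eta$. By the law of large numbers there is $M\ge1/\delta$ such that the measures $\theta_i=\frac1M\sum_{l<M}\Emp(x_{i+l},n)$ have expected distance less than $2\delta$ from $\lambda$. Suppose that $t_i\le u<t_{i+1}$ and $i\le k-M$. The sets of times $[u,u+Mn)$ and $\bigcup_{l<M}[t_{i+l},t_{i+l}+n)$ both have $Mn$ elements, and both lie in one interval of length at most $(1+3\delta)Mn$. Together with \eqref{eq:app}, this gives $d(\Emp(T^uz,Mn),\theta_i)\le5\delta$. Each $i$ accounts for at most $n_k/k$ values of $u$, and at most $\delta kn+Mn$ values $u<n_k$ are not accounted for. Averaging over $u$ and letting $k\to\infty$, we obtain
\[
\int d(e_x,\lambda)\,d\eta(x)\le\int d(\Emp(x,Mn),\lambda)\,d\eta(x)\le8\delta,
\]
where the first inequality is Jensen's. The ergodic components farther than $\sqrt\delta$ from $\lambda$ thus have total weight at most $8\sqrt\delta$. By \eqref{eq:appent} and Lemma~\ref{lem:hphi}\eqref{h:1}, some component within $\sqrt\delta$ of $\lambda$ has $h_\varphi\ge h_\varphi(\lambda)-o(1)$.
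\end{proof}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

The upper bound holds in every compact system. The argument is an adaptation of Bowen's \cite{Bow}.

\begin{lemma}\label{lem:upper}
For every $r>0$ there is $\varphi$ with the following property. Whenever $s>h_\varphi(\mu)$, there is a neighborhood $W$ of $\mu$ in $\M(X)$ such that, for all large $n$, the set $\{x:\Emp(x,n)\in W\}$ is covered by at most $e^{sn}$ balls $B(x,n,r)$. Consequently $\htop(G_V)\le\sup_\varphi\inf_{\mu\in V}h_\varphi(\mu)$ for every non-empty $V$.
\end{lemma}
\begin{proof}
Choose $\varphi$ so that each set $\{\varphi_a>0\}$ has diameter less than $r$. Let $W$ be a closed ball around $\mu$ such that $h_\varphi<s$ on $W\cap\MT(X)$. Let $\Gamma_n$ be a maximal subset of $\{x:\Emp(x,n)\in W\}$ no point of which lies in the ball $B(\cdot,n,r)$ of another. The balls centered in $\Gamma_n$ form a cover. If $\nu_n$ is uniform on $\Gamma_n$, then $y^n$ determines $x$, so $I_n(\nu_n)=\log\#\Gamma_n$. Since $W$ is closed and convex, Lemma~\ref{lem:hphi}\eqref{h:4} gives $\#\Gamma_n\le e^{sn}$ for all large $n$.

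If $\mu\in V$, then $G_V\subset\bigcup_{n\ge N}\{x:\Emp(x,n)\in W\}$ for every $N$. Hence $h(G_V,r)\le s$, and the last claim follows.
\end{proof}

For the lower bound we need one half of the Shannon--McMillan--Breiman theorem, in a form which is uniform in the measure. As in the sandwich argument of Algoet and Cover \cite{AC}, we compare conditioning on finitely many symbols with conditioning on infinitely many.

\begin{lemma}\label{lem:smb}
Given $\varphi$ and $0<s<s'$, there is $r>0$ with the following property. Let $B_j=\overline{B(x_j,n_j,r)}$ be a countable family with $\sum_je^{-sn_j}<\infty$. Let $\lambda$ be a finite convex combination of ergodic measures $\nu$ with $h_\varphi(\nu)>s'$, and let $\delta>0$. Then there are $L$, $\kappa>0$ and a neighborhood $W$ of $\lambda$ in $\MT(X)$ such that
\[
\eta\Big(\bigcup_{n_j\ge L}B_j\Big)<\delta\qquad\text{whenever }\eta\in W\text{ and }h_\varphi(\eta)>h_\varphi(\lambda)-\kappa .
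\]
\end{lemma}
\begin{proof}
Put $\beta=(s'-s)/4$ and $q_a=e^{-\beta}\big(\varphi_a+(e^\beta-1)/\#A\big)$. Then $\sum_aq_a=1$, $q_a>0$ and $q_a\ge e^{-\beta}\varphi_a$. Choose $r$ so that $|\log q_a(x)-\log q_a(x')|\le\beta$ whenever $\rho(x,x')\le r$.

For a shift-invariant measure $\xi$ on $\Omega$ let $J(y)=-\log\xi(y_0\mid y_1,y_2,\ldots)$. Then $\int J\,d\xi=h(\xi)$. For measurable $k\ge0$, conditioning on $\sigma y$ gives
\begin{equation}\label{eq:cond}
\int k(y_0,\sigma y)\,e^{J(y)}\,d\xi(y)\le\int\sum_{a\in A}k(a,y)\,d\xi(y).
\end{equation}
Let $\omega(u)=e^{-u}-1+u$. This function is convex and non-negative, and it increases on $[0,\infty)$. Put $\kappa=\delta\omega(\beta)/6$. Choose $m$ and strictly positive probability vectors $p(\cdot\mid w)$, $w\in A^m$, such that the continuous function $g(y)=-\log p(y_0\mid y_1\ldots y_m)$ satisfies
\[
\int g\,d\lambda^\varphi<h(\lambda^\varphi)+\kappa .
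\]
Slightly perturbed conditional probabilities of $\lambda^\varphi$ will do. For any $\xi$, \eqref{eq:cond} gives $\int e^{J-g}\,d\xi\le1$. Hence
\begin{equation}\label{eq:defect}
0\le\int\omega(g-J)\,d\xi\le\int g\,d\xi-h(\xi).
\end{equation}

Consider the continuous function $f(x,y)=\log q_{y_0}(x)+g(y)$ on $X\times\Omega$. For each ergodic component $\nu$ of $\lambda$, \eqref{eq:defect} gives $\int f\,d\hat\nu\ge h_\varphi(\nu)-\beta>s'-\beta$. Apply Lemma~\ref{lem:max} to $S$, to $\hat\lambda$, and to a small multiple of $F(\theta)=\max\{0,s'-\beta-\int f\,d\theta\}$. We get $L$ and $W$ such that for $\eta\in W$, outside a set of $\hat\eta$-measure less than $\delta/3$,
\begin{equation}\label{eq:good1}
\frac1n\sum_{i<n}f(S^i(x,y))>s'-2\beta\qquad\text{for all }n\ge L .
\end{equation}
Enlarge $L$ so that $\sum_{n_j\ge L}e^{-sn_j}<\delta/3$. Shrink $W$ so that on it
\[
\int g\,d\eta^\varphi-\int H_\varphi\,d\eta<h_\varphi(\lambda)+\kappa .
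\]
This is possible because the left-hand side is continuous in $\eta$ and the inequality holds at $\lambda$.

Now let $\eta\in W$ satisfy $h_\varphi(\eta)>h_\varphi(\lambda)-\kappa$, and take $\xi=\eta^\varphi$. The right-hand side of \eqref{eq:defect} is less than $2\kappa$. By Jensen's inequality and the maximal inequality for $\omega(g-J)$, outside a set of measure less than $2\kappa/\omega(\beta)=\delta/3$ we have
\begin{equation}\label{eq:good2}
\frac1n\sum_{i<n}(g-J)(\sigma^iy)\le\beta\qquad\text{for all }n\ge1 .
\end{equation}
Suppose that $(x,y)$ satisfies \eqref{eq:good1} and \eqref{eq:good2}, and that $x\in B_j$ with $n_j\ge L$. By the choice of $r$,
\[
\Lambda_j(y):=\prod_{i<n_j}q_{y_i}(T^ix_j)\,e^{J(\sigma^iy)}>e^{n_j(s'-4\beta)}=e^{sn_j}.
\]
Applying \eqref{eq:cond} $n_j$ times gives $\int\Lambda_j\,d\xi\le1$. So the last event has probability at most $e^{-sn_j}$. Summing over $j$ with $n_j\ge L$ and adding the two exceptional sets finishes the proof.
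\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Propositions~\ref{prop:ahe} and~\ref{prop:app}, ergodic measures are entropy dense at every scale. In view of Lemma~\ref{lem:upper}, formula \eqref{eq:formula} will follow if $\htop(G_V\cap U)\ge s$ whenever $0<s<s'<\inf_Vh_\varphi$.

Put $E=\{\eta\in\MTe(X):h_\varphi(\eta)>s'\}$. Its closure contains every invariant measure with $h_\varphi>s'$. In particular it contains $V$. It also contains a measure charging $U$, obtained by adding to a member of $V$ a small multiple of any invariant measure charging $U$. Hence some member of $E$ charges $U$.

Suppose that $\htop(G_V\cap U)<s$, and take $r$ from Lemma~\ref{lem:smb}. For each $N$ cover $G_V\cap U$ by balls of radius $r$ with $n_j\ge N$ and $\sum e^{-sn_j}<2^{-N}$. Let $(B_j)$ consist of the closures of all these balls. Then $\sum_je^{-sn_j}<\infty$, so only finitely many $n_j$ take any given value. The sets $O_n=X\setminus\bigcup_{n_j=n}B_j$ are therefore open, and $G_V\cap U\cap O_{\ge N}=\emptyset$ for every $N$.

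By Lemma~\ref{lem:smb} and entropy density at the scale $\varphi$, the pair $(E,O)$ is admissible. Corollary~\ref{cor:V} now gives a point in $G_V\cap U\cap O_{\ge N}$ for some $N$. This contradiction proves \eqref{eq:formula}. The remaining claims follow from Lemma~\ref{lem:hphi}\eqref{h:3} and Proposition~\ref{prop:ahe}.
\end{proof}

\section{Applications}

Theorem~\ref{thm:main} applies to every minimal system whose simplex of invariant measures is Poulsen. Such systems exist, even among Toeplitz shifts \cite{Dow91}, and they have no periodic points. In the non-compact examples of \cite{GK}, such as irreducible countable Markov chains, it shows that $V_T(x)$ can be any closed subset of $\MT(X)$ as soon as $\MT(X)$ is not compact.

Corollary~\ref{cor:V} is local. If $E$ is any set of ergodic measures with convex closure, then every measure in $\overline E$ has a generic point, whether or not $E$ is dense. By \cite[Section 5]{GK}, this covers the measures on the orbits of any linkable set, without any closeability assumption.

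Theorem~\ref{thm:entropy} applies to every shift space over a finite alphabet with entropy dense ergodic measures, for instance to the hereditary closures of $\mathcal B$-free shifts \cite{KKK}. It yields the usual multifractal formulas.

\begin{corollary}
Assume \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:entropy}, and let $f\colon X\to\mathbb R$ be continuous. If $a=\int f\,d\mu$ for some invariant $\mu$, then
\[
\htop\Big\{x:\frac1n\sum_{i<n}f(T^ix)\to a\Big\}=\sup\Big\{h(\mu):\mu\in\MT(X),\ \int f\,d\mu=a\Big\}.
\]
If $\int f\,d\mu$ is not constant on $\MT(X)$, then the set of points at which these averages diverge has entropy $\htop(X)$.
\end{corollary}
\begin{proof}
The level set contains each $G_\mu$ with $\int f\,d\mu=a$, which gives one inequality. The other follows from Bowen's theorem \cite{Bow} that the set of $x$ for which $V_T(x)$ contains a measure of entropy at most $t$ has entropy at most $t$. For the second claim, given $\mu$, take an invariant $\nu$ with $\int f\,d\nu\ne\int f\,d\mu$, and let $V=[\mu,(1-t)\mu+t\nu]$ with $0<t<1$. The averages diverge on $G_V$, and $\htop(G_V)\ge(1-t)h(\mu)$ by \eqref{eq:formula}. Now use the variational principle.
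\end{proof}

\section{Counterexamples}

\subsection{Closeability and linkability with zero entropy}
We recall the definitions from \cite{GK}. Let $K$ be a set of periodic points. The system is \emph{$K$-closeable} if every ergodic measure has a generic point $x$ with the following property: for all $\eps>0$ and $N$ there are integers $N\le p\le q\le(1+\eps)p$ and $y\in K\cap B(x,p,\eps)$ with $T^qy=y$. The set $K$ is \emph{linkable} if for all $y_1,y_2\in K$, $\eps>0$ and $\tau\in[0,1]$ there are $z\in K$ and $p_1,p_2,q_1,q_2\in\N$ with
\begin{gather*}
T^{q_2}z=z,\qquad z\in B(y_1,p_1,\eps),\qquad T^{q_1}z\in B(y_2,p_2,\eps),\\
\Big|\frac{p_1}{p_1+p_2}-\tau\Big|\le\eps,\qquad p_1\le q_1\le(1+\eps)p_1,\qquad p_2\le q_2-q_1\le(1+\eps)p_2 .
\end{gather*}
Zero entropy shifts with Poulsen simplex were known before; see for example \cite{CK}. The point here is that they can have both of these properties.

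\begin{proposition}\label{prop:zero}
There is a binary shift space of zero entropy which contains $0^\infty$ and $1^\infty$ and is closeable with respect to a linkable set.
\end{proposition}
\begin{proof}
Fix a sequence $(i_n,j_n,\tau_n)_{n\ge1}$ with $i_n,j_n\le n$ in which every triple from $\N_0\times\N_0\times(\mathbb Q\cap(0,1))$ occurs infinitely often. Let $w_0=0$ and $w_1=1$. Given the words $w_0,\ldots,w_n$, put $L_n=\max_{i\le n}|w_i|$ and $\ell_n=2^nL_n$. Define $w_{n+1}=w_{i_n}^aw_{j_n}^b$, where both powers have length at least $\ell_n$ and $a|w_{i_n}|=\tau_n|w_{n+1}|$. Let $K$ consist of all shifts of the points $w_n^\infty$, and let $X=\overline K$.

By induction, each $w_m$ with $m>n$ is a concatenation of powers of $w_0,\ldots,w_n$, each power having length at least $\ell_n$. So every word of length $\ell_n$ in $X$ is a concatenation of at most two subwords of the sequences $w_0^\infty,\ldots,w_n^\infty$. There are at most $((n+1)L_n)^2(\ell_n+1)\le2\ell_n^3$ such words. Hence the entropy is zero.

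Let $Z_n$ be the set of $x\in X$ whose first $3L_n$ symbols do not form a subword of any $w_i^\infty$ with $i\le n$. A word of length $\ell_n$ has at most $3L_n$ windows of this kind. So $\mu(Z_n)\le3/(2^n-3)$ for $n\ge2$ and every invariant $\mu$. Thus almost every $x$ lies outside $Z_n$ for infinitely many $n$. For such $n$, the point $x$ shares its first $3L_n$ symbols with some $y\in K$ which has a period $p\in[L_n,2L_n)$. Taking $q=p$ proves closeability.

Let $y_1=\sigma^{r_1}w_i^\infty$ and $y_2=\sigma^{r_2}w_j^\infty$, where $0\le r_1<|w_i|$ and $0\le r_2<|w_j|$. Choose $m$ so that points sharing their first $m$ symbols are less than $\eps$ apart, and put $c=|w_i|+|w_j|+m$. Choose a large $n$ with $w_{n+1}=w_i^aw_j^b$ and $|\tau_n-\tau|<\eps/2$. Then
\begin{gather*}
z=\sigma^{r_1}w_{n+1}^\infty,\qquad p_1=a|w_i|-c,\qquad p_2=b|w_j|-c,\\
q_1=a|w_i|-r_1+r_2,\qquad q_2=|w_{n+1}|
\end{gather*}
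satisfy the definition of linkability, since $c$ does not depend on $n$.
\end{proof}

\subsection{Mixing measures}
The last assertion of Theorem~\ref{thm:main} does not follow from density of ergodic measures alone. We use a skew product of the kind studied by Meilijson \cite{Mei}.

\begin{proposition}\label{prop:mix}
There is a homeomorphism $T$ of a Polish space $X$ such that $\MT(X)$ is the Poulsen simplex and every ergodic measure is strongly mixing.
\end{proposition}
\begin{proof}
Let $Y$ be the two-sided version of the shift from Proposition~\ref{prop:zero}. It has zero entropy, and its simplex is Poulsen by \cite[Theorem 1.1]{GK}. Let $B\subset\{0,1\}^\Z$ be the Borel set of generic points of the uniform Bernoulli measure $\beta$. Give $B$ a finer Polish topology with the same Borel sets \cite[Theorem 13.1]{Kec}. Refine it again through the embedding $b\mapsto(\sigma^nb)_{n\in\Z}$, whose image in $B^\Z$ is closed. Now $\sigma$ is a homeomorphism of the Polish space $B$, and $\beta$ is its only invariant measure. Put $X=B\times Y$ and $T(b,y)=(\sigma b,\sigma^{b_0}y)$.

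The map induced by $T$ on $\{b_0=1\}\times Y$ is the product of a Bernoulli shift with $(Y,\sigma)$. Bernoulli shifts are disjoint from systems of zero entropy \cite{Fur}. So the $T$-invariant measures are exactly the products $\beta\times\nu$ with $\nu\in\M_\sigma(Y)$, and $\MT(X)$ is affinely homeomorphic to $\M_\sigma(Y)$.

Let $\nu$ be ergodic, with Koopman operator $\mathsf U$. Consider the $n$-th correlation of two functions of the form $f(b)g(y)$, where $f$ depends only on the coordinates $|i|\le m$. Integrating out $b_{m+1},\ldots,b_{n-m-1}$ produces the operator $((I+\mathsf U)/2)^{n-2m-1}$. By the spectral theorem, these operators converge strongly to the projection onto the constants. Hence $\beta\times\nu$ is mixing.
\end{proof}

\subsection{The hypotheses and the formula of Theorem~\ref{thm:entropy}}

\begin{proposition}\label{prop:gap}
An invariant measure $\mu$ with $\htop(G_\mu)<h(\mu)$ exists in some shift space with dense ergodic measures, and also in some compact system with entropy dense ergodic measures.
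\end{proposition}
\begin{proof}
Put $c=\log\frac{1+\sqrt5}2$. We use the example from \cite[Section 9.4]{GK}. Take a point $v$ in a strictly ergodic binary shift whose measure $\nu$ has $h(\nu)>c$. Let $X_0$ be the coded shift generated by the words $v_1\ldots v_i2$, $i\ge1$. It is shown there to be closeable and linkable, so its ergodic measures are dense. After a symbol $2$, a point of $X_0$ is determined by the positions of the later symbols $2$, and these are never adjacent. So a word ending in $2$ has $O(e^{cn})$ continuations of length $n$. Let $\gamma$ be the measure on the orbit of $(v_12)^\infty$, and let $\mu=(1-t)\nu+t\gamma$, with $t>0$ so small that $h(\mu)>c$. Every point of $G_\mu$ contains a $2$, so $\htop(G_\mu)\le c$.

Now let $X=X_0\times[0,1]^{\N_0}$ with the product of the shifts, and let $\mu'=\mu\times\delta_{0^\infty}$. The count above, together with Lemma~\ref{lem:upper} for $\delta_{0^\infty}$, gives $\htop(G_{\mu'})\le c<h(\mu')$. It remains to show that ergodic measures of infinite entropy are dense.

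Let $\lambda$ be an invariant measure on $X$ with first marginal $\lambda_0$. For a word $w$ of length $n$, let $\lambda_w$ be the conditional law of $(z_0,\ldots,z_{n-1})$ given that $x$ begins with $w$ (any law if that cylinder is null). Draw a two-sided sequence $x$ from an ergodic measure $\eta_0$ of $X_0$. Independently, cut $\Z$ into blocks by a stationary renewal process with equally likely gaps $n$ and $n+1$. Fill the first $n$ places of each block of $z$ by an independent sample from $\lambda_w$, where $w$ is the word of $x$ at these places. Put $0$ in the remaining places. Finally, replace $z_i$ by $(1-\tau)z_i+\tau u_i$, where the $u_i$ are independent and uniform on $[0,1]$.

The law of $(x,z)$ is ergodic, being a factor of the product of an ergodic system and a mixing one. It has infinite entropy because of the $u_i$. It tends to $\lambda$ if we let $\tau\to0$ and $\eta_0\to\lambda_0$, and then $n\to\infty$.
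\end{proof}

\begin{proposition}\label{prop:inf}
For the shift on $(\{0,1\}\times[0,1])^{\N_0}$, which has the specification property, there is a compact connected $V$ on which $h=\log2$ but $\htop(G_V)=0$.
\end{proposition}
\begin{proof}
Let $\nu_0$ be the uniform Bernoulli measure on $\{0,1\}^{\N_0}$. A polygonal path through periodic measures converging to $\nu_0$ gives a continuous path $(\nu_t)_{t\in[0,1]}$ with $h(\nu_t)=0$ for $t>0$. Let $\beta_t$ be the uniform Bernoulli measure on $\{0,t\}^{\N_0}$, so that $\beta_0=\delta_{0^\infty}$. Then $h=\log 2$ on $V=\{\nu_t\times\beta_t:t\in[0,1]\}$.

Fix $\varphi$. As $t\to0$, the names under $\nu_t\times\beta_t$ and under $\nu_t\times\beta_0$ can be coupled so that each symbol differs with probability tending to $0$. By Fano's inequality,
\[
h_\varphi(\nu_t\times\beta_t)\le h_\varphi(\nu_t\times\beta_0)+o(1)\le h(\nu_t)+o(1)=o(1).
\]
So $\inf_Vh_\varphi=0$ for every $\varphi$, and Lemma~\ref{lem:upper} applies.
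\end{proof}

\section{Open questions}

We leave two points undecided.
\begin{enumerate}
\item Can the space in Proposition~\ref{prop:mix} be taken compact?
\item In a shift space with dense ergodic measures, is $\htop(G_\mu)$ always at least the upper limit of $h(\eta)$ as the ergodic measure $\eta$ tends to $\mu$?
\end{enumerate}

\end{document}
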